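# A short construction of non-geometric sections of arithmetic fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi proved that certain geometrically abelian-by-pro-nilpotent fundamental groups of hyperbolic $p$-adic curves, including the geometrically metabelian one, have sections which come from no rational point. We give a short proof which constructs such a section directly and makes two of his hypotheses unnecessary. We also obtain his companion result on geometrically $m$-step solvable pro-$p$ groups, for every odd $p$, by a parity count.

## §0. Introduction/Statement of the Main Result

The $p$-adic section conjecture asserts that every section of the arithmetic fundamental group of a proper hyperbolic curve over a $p$-adic local field comes from a rational point. A proof has been announced in [OpenAI]; we make no use of it. The assertion is known to fail for several quotients of the fundamental group. Counterexamples are given in [Hoshi] for the geometrically pro-$p$ quotient, in [Saïdi1] for the geometrically prime-to-$p$ quotient, and in [Saïdi2] for the étale-by-geometrically abelian quotient. The main theorem of [Saïdi] adds a family of quotients which contains the geometrically metabelian one. The purpose of this note is to prove that theorem in a simpler way.

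We first set up the notation. Subgroups are closed, and homomorphisms and cocycles are continuous.

• For a profinite group $G$ we write $G^{\mathrm{ab}}$, $G^{\ell}$ and $G^{p'}$ for its maximal abelian, pro-$\ell$ and prime-to-$p$ quotients.

• Let $k$ be a finite extension of $\mathbb Q_p$, with absolute Galois group $G_k$. Let $X$ be a proper, smooth, geometrically connected curve over $k$ of genus $g\ge2$, with jacobian $J$. Its geometric fundamental group $\pi$ fits into the exact sequence
$$1\to\pi\to\pi_1(X)\to G_k\to1 .$$

• A point $y\in X(k)$ gives a section $s_y:G_k\to\pi_1(X)$, well defined up to conjugation by $\pi$. It therefore gives a section of each quotient of $\pi_1(X)$ over $G_k$. A section of such a quotient is **geometric** if it is obtained in this way from some $y\in X(k)$, and **non-geometric** otherwise. Conjugacy of sections always means conjugacy under $\pi$.

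• Let $\widetilde H\subseteq\pi$ be normal in $\pi_1(X)$, and put
$$\Delta=\pi/\widetilde H,\qquad H=\widetilde H^{\mathrm{ab}},\qquad \Gamma=\pi/[\widetilde H,\widetilde H],\qquad \Pi=\pi_1(X)/[\widetilde H,\widetilde H].$$
These groups form exact sequences
$$1\to H\to\Gamma\to\Delta\to1,\qquad 1\to\Gamma\to\Pi\to G_k\to1 .$$
For a finite extension $k'/k$, let $\Pi_{k'}$ be the preimage of $G_{k'}$ in $\Pi$. It is a quotient of $\pi_1(X_{k'})$.

**Condition $(\ast)$.** *The group $\Delta$ is pro-nilpotent, and $\widetilde H\subseteq[\pi,\pi]$.*

The main result is as follows.

**Theorem A.** *Suppose that $X(k)\ne\emptyset$, that $X$ has potentially good reduction, and that $(\ast)$ holds. Then there is a finite extension $\tilde k/k$ such that, for every finite extension $k'/\tilde k$, the projection $\Pi_{k'}\twoheadrightarrow G_{k'}$ has a non-geometric section.*

This contains Theorem A of [Saïdi]. The hypothesis $(\star)$ of that theorem consists of $(\ast)$, with $\widetilde H$ characteristic in $\pi$, and two further requirements:

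- $(\star)$(ii): $H^0(U,\Delta)$ is trivial for every open subgroup $U\subseteq G_k$;
- $(\star)$(iv): $\Gamma^\ell\to\Delta^\ell$ is not an isomorphism for some prime $\ell\neq p$.

Neither is needed here. The choice $\widetilde H=[\pi,\pi]$ gives the following.

**Corollary B.** *If $X$ has potentially good reduction, then its geometrically metabelian fundamental group has non-geometric sections over every sufficiently large finite extension of $k$.*

Our starting point is that of [Saïdi]: twist the section of a rational point by a cocycle with values in $H$, and use Kummer theory to exclude all other points. The main work in loc. cit. is to prove that $H^1(G_{k'},H)\ne0$. For this, $H$ is written as a limit of Tate modules along a tower of covers. That tower is compared with a pro-$\ell$ tower by restriction and corestriction. Unramified classes are then found in the limit of the second tower by a lemma on coinvariants.

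We replace these steps by one observation: *$H$ itself contains an element $h\neq1$ fixed by inertia* (once $X$ has good reduction). Multiplying Frobenius by $h$ gives the section, and a single finite quotient shows that it is not conjugate to the original one. The element $h$ comes from the classical averaging argument for coprime actions (cf. [Gorenstein], Chapter 5, §2), which takes over the role of restriction and corestriction. The use of the freeness of the residual Galois group to produce sections already occurs in [Saïdi2], §1.

There is a second, independent, result in [Saïdi]. For $m\ge0$, let $\Delta_m$ be the maximal $m$-step solvable pro-$p$ quotient of $\pi$, and let $\Pi_m=\pi_1(X)/\operatorname{Ker}(\pi\to\Delta_m)$.

**Theorem C.** *Suppose that $p$ is odd, that $X$ is hyperelliptic, and that the number of $k$-rational Weierstrass points of $X$ is even and non-zero. Then $\Pi_m\twoheadrightarrow G_k$ has a non-geometric section for some $m\ge2$.*

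Applied to the curve $v^2=u(u-1)\cdots(u-5)$ over $\mathbb Q_p$, this gives Theorem C of [Saïdi], which asserts that examples exist for all $p\ge N$, with $N=3$. We keep the idea, attributed there to Tamagawa, of following finitely many points up the derived series until Mochizuki's injectivity theorem separates them. A parity argument replaces the appeal to Raynaud's theorem on torsion points.

## §1. Proof of Theorem A

Fix $x\in X(k)$, and let $s:G_k\to\Pi$ be induced by $s_x$. We need two standard facts, in which $k'$ is any finite extension of $k$.

**Fact 1.1.** *Suppose that $X_{k'}$ has good reduction, and let $I\subseteq G_{k'}$ be the inertia group. Then $s_x(I)$ acts trivially on $\pi^{p'}$ by conjugation.*

*Proof.* Let $\mathcal X$ be a smooth proper model over $\mathcal O_{k'}$. By the specialisation theorem, the kernel of $\pi\to\pi_1(\mathcal X)$ has trivial image in $\pi^{p'}$ ([Grothendieck], Exposé X, 2.1, 2.2 and 3.9). Since $x$ extends to an $\mathcal O_{k'}$-point of $\mathcal X$, the group $s_x(I)$ has trivial image in $\pi_1(\mathcal X)$. Hence $[s_x(I),\pi]$ lies in that kernel. ∎

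**Fact 1.2.** *If $y\in X(k')$ and $x$ give conjugate sections of $\pi_1(X_{k'})/[\pi,\pi]$, then $y=x$.*

*Proof.* The group $\pi^{\mathrm{ab}}$ is the Tate module of $J$. Up to sign, the difference of the two sections in $H^1(G_{k'},\pi^{\mathrm{ab}})$ is the Kummer class of $[y-x]\in J(k')$ (cf. [Tamagawa], proof of Proposition 2.8). The Kummer map has kernel $\bigcap_n nJ(k')$, which is zero because $J(k')$ is profinite. Thus $[y-x]=0$, and $y=x$. ∎

Let $K=\operatorname{Ker}(\Gamma\to\Gamma^{p'})$. This is the subgroup generated by all pro-$p$ subgroups of $\Gamma$.

**Lemma 1.3.** *There is a subgroup $C\subseteq H$, normal in $\Pi$, such that $H=C\times(H\cap K)$.*

*Proof.* Write $H=H_p\times A$, where $H_p$ is pro-$p$ and $A$ has order prime to $p$. The pro-nilpotent group $\Delta$ has a unique Sylow $p$-subgroup. Its preimage $E\subseteq\Gamma$ is normal in $\Pi$. It contains every pro-$p$ subgroup of $\Gamma$, and so contains $K$. If $P$ is a Sylow $p$-subgroup of $\Gamma$, then $E=HP=A\rtimes P$. Put
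$$C=A\cap Z(E)=A^P,$$
where $Z(E)$ is the centre of $E$. This subgroup is normal in $\Pi$, because $A$ and $E$ are.

Averaging over $P$ defines a homomorphism $e:A\to C$. Explicitly, on a finite quotient of the $P$-module $A$, the group $P$ acts through a finite $p$-group $\overline P$, and we set
$$e(a)=\Big(\prod_{u\in\overline P}uau^{-1}\Big)^{1/|\overline P|}.$$
These maps are compatible, and we pass to the limit. The map $e$ is the identity on $C$, and $e(uau^{-1})=e(a)$ for $u\in P$.

It follows that $au\mapsto e(a)$ is a homomorphism $E\to C$ which is the identity on $C$. Its target has order prime to $p$, so it kills every pro-$p$ subgroup, and hence kills $K$. Thus $C\cap K=1$.

Finally, $P\subseteq K$ acts trivially on $A/(A\cap K)$, so $e(a)\equiv a$ modulo $A\cap K$. As $H_p\subseteq K$, we get $H=C\,(H\cap K)$. ∎

**Lemma 1.4.** *The group $H$ is not contained in $K$. Hence $C\ne1$.*

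Under Saïdi's hypothesis $(\star)$(iv) this is immediate, since the kernel of $\Gamma^\ell\to\Delta^\ell$ is the image of $H$. The following argument serves only to remove that hypothesis.

*Proof.* Let $Q$ be a non-abelian group of order $6$, $10$ or $21$, the order being chosen prime to $p$. It is metabelian, not nilpotent, and generated by two elements $u,v$. The group $\pi$ is the profinite completion of $\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]\rangle$. Define a surjection $\pi\to Q$ by sending $a_1,b_2$ to $u$, sending $b_1,a_2$ to $v$, and sending the other generators to $1$.

This map carries $\widetilde H\subseteq[\pi,\pi]$ into the abelian group $[Q,Q]$, so it factors through $\Gamma$. It kills $K$. It does not kill $H$, because $\Gamma/H$ is pro-nilpotent and $Q$ is not nilpotent. ∎

*Proof of Theorem A.* Choose $h\in C\setminus\{1\}$ and an open normal subgroup $W\subseteq\Pi$ with $h\notin W$. Choose a finite extension $\tilde k/k$ over which $X$ has good reduction and such that $s(G_{\tilde k})\subseteq W$. Let $k'/\tilde k$ be finite, let $I\subseteq G_{k'}$ be the inertia group, and let $\varphi$ be the Frobenius generator of $G_{k'}/I\cong\widehat{\mathbb Z}$.

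By Fact 1.1 and Lemma 1.3,
$$[s(I),C]\subseteq K\cap C=1 .$$
So $G_{k'}$, acting through $s$, acts on $C$ through $G_{k'}/I$. This group is free profinite on $\varphi$, so the assignment $\varphi\mapsto(h,\varphi)$ defines a section of $C\rtimes(G_{k'}/I)\to G_{k'}/I$. In other words, there is a cocycle $c:G_{k'}/I\to C$ with $c(\varphi)=h$. Then
$$t(\sigma)=c(\sigma I)\,s(\sigma)\qquad(\sigma\in G_{k'})$$
is a section of $\Pi_{k'}\twoheadrightarrow G_{k'}$.

Suppose that $t$ comes from a point $y\in X(k')$. The sections $t$ and $s|_{G_{k'}}$ agree modulo $H\subseteq[\Gamma,\Gamma]$, so $y=x$ by Fact 1.2. Thus $t$ is conjugate to $s|_{G_{k'}}$, and takes its values in the normal subgroup $W$. But if $\sigma$ lifts $\varphi$, then $t(\sigma)=h\,s(\sigma)\notin W$. This contradiction shows that $t$ is non-geometric. ∎

## §2. Proof of Theorem C

We now work under the hypotheses of Theorem C. For $y\in X(k)$, let $s_{y,m}$ be the section of $\Pi_m$ induced by $s_y$. Call $y,z\in X(k)$ **$m$-equivalent** if $s_{y,m}$ and $s_{z,m}$ are conjugate, and call the equivalence classes **$m$-classes**. Each $m$-class is a disjoint union of $(m+1)$-classes. Put $\Delta[m]=\operatorname{Ker}(\Delta_{m+1}\to\Delta_m)$, an abelian pro-$p$ group.

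We use two published results.

- The group of $k$-points of an abelian variety has a subgroup of finite index isomorphic to some $\mathbb Z_p^d$. In particular, its torsion subgroup is finite ([Mattuck]).
- Distinct points of $X(k)$ give non-conjugate sections of $\pi_1(X)/\operatorname{Ker}(\pi\to\pi^p)$ ([Mochizuki], Theorem C).

Fix a Weierstrass point $x\in X(k)$, and let $S$ be its $1$-class.

**Lemma 2.1.** *The set $S$ is finite, of even cardinality. For large $m$, every $m$-class in $S$ is a single point.*

*Proof.* By the pro-$p$ form of the Kummer argument in Fact 1.2, a point $y\in X(k)$ lies in $S$ exactly when $[y-x]\in\bigcap_np^nJ(k)$. This intersection is the finite group of prime-to-$p$ torsion points of $J(k)$, so $S$ is finite.

The hyperelliptic involution changes the sign of $[y-x]$, so it preserves $S$. Its fixed points in $X(k)$ are the rational Weierstrass points. They all lie in $S$, since they satisfy $2[y-x]=0$ and $p$ is odd. Their number is even, so $|S|$ is even.

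Suppose that $y$ and $z$ are $m$-equivalent for all $m$. The elements of $\pi^p$ which conjugate $s_{y,m}$ to $s_{z,m}$ form a decreasing sequence of non-empty compact sets, so these sets have a common element. Since $\pi^p=\varprojlim\Delta_m$, Mochizuki's theorem gives $y=z$. The last assertion follows because $S$ is finite. ∎

**Lemma 2.2.** *Let $y\in X(k)$ and $m\ge1$. The number of conjugacy classes of sections of $\Pi_{m+1}$ lying above the class of $s_{y,m}$ is infinite or a power of $p$.*

*Proof.* Let $G_k$ act through $s_y$. For $n\ge0$ we have $\Delta[n]=\varprojlim U^{\mathrm{ab}}$, where $U$ runs over the open characteristic subgroups of $\pi^p$ containing $\operatorname{Ker}(\pi^p\to\Delta_n)$. Each $U^{\mathrm{ab}}$ is the $p$-adic Tate module of the jacobian of the cover of $X$ defined by $U\cdot s_y(G_k)$. By finiteness of torsion, it has no non-zero $G_k$-invariants. Hence no $\Delta[n]$ has non-zero invariants, and $H^0(G_k,\Delta_m)=1$.

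Every class to be counted contains a section lifting $s_{y,m}$ exactly. If $\gamma\in\Delta_{m+1}$ conjugates one such lift to another, then its image in $\Delta_m$ is invariant, so $\gamma\in\Delta[m]$. Taking $s_{y,m+1}$ as base point, we can therefore identify the set of classes with $H^1(G_k,\Delta[m])$. This is a $\mathbb Z_p$-module, and the lemma follows. ∎

*Proof of Theorem C.* By Lemma 2.1 there is a largest $m\ge1$ such that $S$ contains an $m$-class $T$ of even cardinality. All $(m+1)$-classes in $T$ have odd cardinality, so there is an even number of them.

Choose $y\in T$. The $(m+1)$-classes in $T$ correspond bijectively to the conjugacy classes of *geometric* sections of $\Pi_{m+1}$ above the class of $s_{y,m}$. By Lemma 2.2, the number of *all* conjugacy classes of sections above it is odd or infinite. At least one of them is therefore non-geometric. ∎

## References

[Gorenstein] Gorenstein, D., *Finite Groups*, Harper & Row, New York, 1968.

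[Grothendieck] Grothendieck, A., *Revêtements étales et groupe fondamental* (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

[Hoshi] Hoshi, Y., Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves, Publ. Res. Inst. Math. Sci. 46 (2010), 829–848.

[Mattuck] Mattuck, A., Abelian varieties over $p$-adic ground fields, Ann. of Math. 62 (1955), 92–119.

[Mochizuki] Mochizuki, S., The local pro-$p$ anabelian geometry of curves, Invent. Math. 138 (1999), 319–423.

[OpenAI] OpenAI, The $p$-adic section conjecture, preprint, September 2026, github.com/openai/math.

[Saïdi] Saïdi, M., Further examples of non-geometric sections of arithmetic fundamental groups, Publ. Res. Inst. Math. Sci. 59 (2023), 571–586. Our references are to the version arXiv:2109.14882.

[Saïdi1] Saïdi, M., The cuspidalisation of sections of arithmetic fundamental groups, Adv. Math. 230 (2012), 1931–1954.

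[Saïdi2] Saïdi, M., On the existence of non-geometric sections of arithmetic fundamental groups, Math. Z. 277 (2014), 361–372.

[Tamagawa] Tamagawa, A., The Grothendieck conjecture for affine curves, Compositio Math. 109 (1997), 135–194.
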